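\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\def\C{{\mathbb C}}
\def\D{{\mathbb D}}
\def\E{{\mathbb E}}
\def\T{{\mathbb T}}
\def\P{{\mathbb P}}
\def\cA{\mathcal{A}}
\def\cE{\mathcal{E}}
\def\cN{\mathcal{N}}
\def\eps{\varepsilon}
\def\cp{\operatorname{cap}}
\def\dist{\operatorname{dist}}
\def\diam{\operatorname{diam}}

\begin{document}

\title{\bf Equidistribution and Sharp Discrepancy for Zeros of Random Polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider random polynomials spanned by general bases associated with a compact set in the plane. Pritsker proved that their zero counting measures converge almost surely to the equilibrium measure, and bounded the expected discrepancy by $O(\sqrt{\log n/n})$. We replace this bound by $O(\log^2 n/n)$ for Kac, orthogonal and Faber ensembles, provided that no coefficient is nearly determined by the others. The new bound holds in expectation and almost surely, uniformly over all sectors, on quasiconformal arcs and curves. Its order is best possible for random orthogonal polynomials. We also prove a convergence theorem for arbitrary sets of positive capacity that contains the sufficient conditions of Pritsker and of Dauvergne. The coefficients can be discrete, dependent and differently distributed throughout.
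\end{abstract}

\section{Introduction}

Let $E\subset\C$ be a compact set of positive logarithmic capacity, with equilibrium measure $\mu_E$. Given a polynomial basis $\{B_k\}$ and complex random variables $A_{k,n}$, put
\[
P_n(z)=\sum_{k=0}^n A_{k,n}B_k(z),\qquad \tau_n=\frac1n\sum_{P_n(Z)=0}\delta_Z .
\]
Zeros are counted with multiplicity, and $\tau_n=0$ if $P_n\equiv0$. The classical example is the \emph{Kac ensemble} $B_k=z^k$, for which $\mu_E$ is the uniform distribution on the unit circle $\T$. We ask when the \emph{zero counting measures} $\tau_n$ converge weakly to $\mu_E$, and how fast.

For Kac polynomials formed from one nondegenerate i.i.d.\ sequence $A_k$, Ibragimov and Zaporozhets \cite{IZ} showed that almost sure (a.s.) convergence is equivalent to $\E[\log^+|A_0|]<\infty$. Pritsker \cite{Pr} treated general sets and bases with dependent coefficients. His theorem for arbitrary $E$ requires $A_0$ to be independent of the other coefficients and to have a sufficiently diffuse law. After work of Pritsker and Ramachandran \cite{PR} and of Bloom and Dauvergne \cite{BD}, the i.i.d.\ case was settled for all $E$ by Dauvergne \cite{Da}. Weighted and multivariate i.i.d.\ ensembles are studied in \cite{BDL}. Our first result unifies the sufficient conditions of \cite{Pr} and \cite{Da}. It also applies to coefficients covered by neither, such as finite Markov chains and sparse arrays.

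Our main result concerns the rate. Pritsker and Sola \cite{PS}, Pritsker and Yeager \cite{PY}, and Pritsker \cite{Pr} estimated the expected discrepancy in sectors by $O(\sqrt{\log n/n})$. They averaged the deterministic inequalities of Erd\H{o}s and Tur\'an \cite{ET} and of Andrievskii and Blatt \cite{AB}. To our knowledge, this is still the best estimate for general bases and coefficients. We prove that the correct order is $\log^2n/n$. In the simplest case, let $P_n$ be a Kac polynomial with nondegenerate i.i.d.\ coefficients having a finite moment of some positive order, and fix $r>1$. Then
\[
\sup_{0\le\alpha<\beta\le2\pi}\left|\tau_n\big(\{1/r\le|z|\le r,\ \alpha\le\arg z\le\beta\}\big)-\frac{\beta-\alpha}{2\pi}\right|=O\left(\frac{\log^2n}{n}\right)
\]
both a.s.\ and in expectation.

We count zeros through local $L^1$ estimates of $\log|P_n|$, which is a well established approach. Tao and Vu \cite{TV} and Do, Nguyen and Vu \cite{DNV} used it for local universality, with weighted monomials and independent coefficients having more than two moments. Nazarov, Nishry and Sodin \cite{NNS} and Benatar, Borichev and Sodin \cite{BBS} used it for entire functions, and the latter paper also measures the boundary of a set on a variable local scale. For smooth test functions, the rate $\log n/n$ is known when the coefficients are i.i.d.\ with a suitable density, see Marinescu and Vu \cite{MV}. The new ingredient here is a local lower bound for $|P_n|$ that loses only a power of $n$, fails with probability smaller than any prescribed power of $1/n$, and needs neither densities nor asymptotics of the basis. We obtain it by controlling about $\log n$ Taylor coefficients at once in each disk of a suitable covering.

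Section 2 is devoted to almost sure convergence. Section 3 contains the discrepancy estimates and the examples showing that they are sharp. The proofs are collected in Section 4.

\section{Almost Sure Equidistribution of Zeros}

Let $\Omega$ be the unbounded component of $\C\setminus E$, and let
\[
g(z)=g_E(z)=\int\log|z-x|\,d\mu_E(x)-\log\cp(E)
\]
be the Green function with pole at infinity. It is nonnegative and subharmonic in $\C$, harmonic in $\Omega$, and zero on $\C\setminus\Omega$ apart from a polar set \cite{Ra}. We write $D(z,r)$ for an open disk and $\|\cdot\|_K$ for the supremum norm on $K$. In this section $B_k(z)=b_{k,k}z^k+\ldots$ has degree $k$, and
\begin{equation}\label{basis}
\lim_{k\to\infty}|b_{k,k}|^{1/k}=\frac1{\cp(E)},\qquad
\limsup_{k\to\infty}\frac{\log\|B_k\|_K}{k}\le\max_Kg\ \text{ for all closed disks }K.
\end{equation}
By the Bernstein--Walsh inequality, the second condition follows from the hypothesis $\limsup\|B_k\|_E^{1/k}\le1$ of \cite{Pr}. Orthonormal polynomials of any regular measure with support $E$ also satisfy \eqref{basis}, see \cite[Theorem 3.2.1]{ST}.

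Let $Q_{k,n}(r)$ be the least constant such that, almost surely, the conditional law of $A_{k,n}$ given $A_{k+1,n},\ldots,A_{n,n}$ assigns mass at most $Q_{k,n}(r)$ to every closed disk of radius $r$.

\medskip
\textbf{Assumption 1} $\ \displaystyle\limsup_{n\to\infty}\max_{0\le k\le n}|A_{k,n}|^{1/n}\le1$ a.s.

\textbf{Assumption 2} For every $\eps\in(0,1)$,
\[
\sum_n\P\big(|A_{n,n}|\le e^{-\eps n}\big)\prod_{(1-\eps)n\le k<n}Q_{k,n}(e^{-\eps n})<\infty .
\]

\textbf{Assumption 3} For every $\eps\in(0,1)$,
\[
\sum_n\ \prod_{0\le k\le\eps n}Q_{k,n}(e^{-\eps n})<\infty .
\]

\begin{theorem}\label{thm2.1}
Let $E$ be any compact set with $\cp(E)>0$. If \eqref{basis} and Assumptions 1--3 hold, then $\tau_n\to\mu_E$ weakly with probability one. Assumption 3 can be omitted when $\Omega$ is dense in $\C$.
\end{theorem}

Theorems 2.2 and 2.5 of \cite{Pr} are special cases. Indeed, the tail conditions of that paper give Assumption 1 and $\sum_n\P(|A_n|\le e^{-\eps n})<\infty$, as shown in the proofs of its Lemmas 4.1 and 4.2. Its Theorem 2.5 further assumes that $A_0$ is independent of the other coefficients and that $\sup_z\E[(\log^-|A_0-z|)^t]<\infty$ for some $t>1$. In that case the single factor $Q_{0,n}(e^{-\eps n})=O(n^{-t})$ is already summable.

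Using all the factors lets us admit atoms. Call a random vector \emph{$(\delta,q)$-spread} if, almost surely, the conditional law of each coordinate given all the others assigns mass at most $q$ to every closed disk of radius $\delta$.

\begin{corollary}\label{cor2.2}
Suppose that \eqref{basis} and Assumption 1 hold, and that $(A_{k,n})_{k=0}^n$ is $(\delta_n,q_n)$-spread, where $\delta_n^{1/n}\to1$ and $n(1-q_n)/\log n\to\infty$. Then $\tau_n\to\mu_E$ weakly with probability one.
\end{corollary}

The following sequences are $(\delta,q)$-spread with fixed $\delta>0$ and $q<1$:
\begin{itemize}
\item any nondegenerate i.i.d.\ sequence $\{\xi_k\}$;
\item $\{X_k+\xi_k\}$, where $\{X_k\}$ is an arbitrary random sequence independent of $\{\xi_k\}$;
\item a stationary Markov chain on a finite set of at least two complex numbers, with positive transition probabilities.
\end{itemize}
The first example recovers the sufficiency part of \cite[Theorem 1.1]{Da}, since $\E[\log^+|\xi_0|]<\infty$ implies Assumption 1.

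The condition on $q_n$ is sharp. Let $B_k=z^k$, and let all $A_{k,n}\in\{0,1\}$ be independent with $\P(A_{k,n}=1)=M\log n/n$ for large $n$, where $M>1$. Then $\deg P_n<(1-\eps)n$ with probability $n^{-M\eps+o(1)}$. For $\eps<1/M$ this happens infinitely often a.s., so that convergence fails.

\section{Discrepancy of Zeros of Random Polynomials}

We now assume that $E$ has more than one point and connected complement, and that
\begin{equation}\label{UP}
\cp\big(E\cap\overline{D(\xi,r)}\big)\ge c_0r,\qquad \xi\in E,\quad 0<r\le\diam E,
\end{equation}
for some $c_0>0$. Condition \eqref{UP} says that $E$ is uniformly perfect \cite{Po}. It holds for every finite union of nondegenerate continua. Connectedness of the complement is no restriction, since filling the holes of $E$ changes neither $\mu_E$ nor the norms of polynomials.

Here $B_0,\ldots,B_n$ may be any basis of the polynomials of degree at most $n$, and may depend on $n$. Its \emph{condition number} $\kappa_n$ is the least $\kappa\ge1$ such that
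\[
\kappa^{-1}\max_k|a_k|\le\Big\|\sum_{k=0}^na_kB_k\Big\|_E\le\kappa\max_k|a_k|,\qquad a\in\C^{n+1}.
\]
For $0<\eps\le1$, define the local scale
\[
\rho_\eps(z)=\max\big\{\dist(z,E),\ \dist(z,\{g\ge\eps\})\big\},
\]
and let $\cN_\eps(X)$ be the least number of disks of the form $D(z,\rho_\eps(z)/2)$ needed to cover $X$. All our upper bounds come from the following estimate for a fixed degree.

\begin{theorem}\label{thm3.1}
Let $E\subset D(0,R)$ satisfy \eqref{UP}. There are positive constants $C,c,n_0$, depending only on $E$ and $R$, with the following property. Suppose that $n\ge n_0$, that $(A_{k,n})_{k=0}^n$ is $(\delta,q)$-spread with $\delta,q\in(0,1)$, and that $\log(n\kappa_n/\delta)\le L\le n$. Then, outside an event of probability at most
\[
\P\big(\max_k|A_{k,n}|>e^L\big)+n^Cq^{cL},
\]
we have
\begin{equation}\label{smooth}
\left|\int\varphi\,d(\tau_n-\mu_E)\right|\le\frac{CL}{n}\,\|\Delta\varphi\|_{\C}
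\end{equation}
for all $\varphi\in C^2$ with compact support in $D(0,R)$, and
\begin{equation}\label{sets}
|(\tau_n-\mu_E)(S)|\le\frac{CL}{n}\Big(1+\cN_{L/n}\big(\partial S\cap\overline{D(0,R)}\big)\Big)
\end{equation}
for all Borel sets $S\subset\C$.
\end{theorem}

To obtain rates, we impose uniform bounds on the coefficients.

\medskip
\textbf{Assumption 4} There are $p,t>0$ and $q\in(0,1)$ such that, for all large $n$, the vector $(A_{k,n})_{k=0}^n$ is $(n^{-p},q)$-spread and $\max_k\E[|A_{k,n}|^t]\le n^p$.
\medskip

This covers the three examples of Section 2 whenever the $t$-th moments are bounded. It also covers any coefficients with bounded $t$-th moments once they are perturbed by independent random signs of size, say, $n^{-100}$.

For random variables $X_n\in[0,1]$, we write $X_n=O_*(a_n)$ if for every $\gamma>0$ there is $C_\gamma$ such that $\P(X_n>C_\gamma a_n)\le n^{-\gamma}$ for all large $n$. When $a_n\ge1/n$, the choice $\gamma=2$ shows that $\E[X_n]=O(a_n)$ and that $X_n=O(a_n)$ a.s.

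\begin{corollary}\label{cor3.2}
Suppose that \eqref{UP} and Assumption 4 hold, and that $\kappa_n=n^{O(1)}$. If $\varphi:\C\to[0,1]$ is a compactly supported $C^2$ function and $S$ is a closed set disjoint from $\partial E$, then
\[
\left|\int\varphi\,d(\tau_n-\mu_E)\right|=O_*\left(\frac{\log n}{n}\right)\quad\text{and}\quad\tau_n(S)=O_*\left(\frac{\log n}{n}\right).
\]
\end{corollary}

We use the same generalized sectors as \cite{AB,Pr}. Let $E_0$ be a component of $E$ at positive distance from the rest of $E$, and suppose that it is a Jordan arc or a closed Jordan domain. With $\tilde g$ the harmonic conjugate of $g$, the function $\exp[(g+i\tilde g)/\mu_E(E_0)]$ maps a ring domain around $E_0$ conformally onto an annulus $1<|w|<R_0$. Its inverse $\Psi$ extends continuously to $\T$. If $E_0$ is a domain, we also fix a conformal map $\psi$ of the unit disk $\D$ onto its interior. For a subarc $J\subset\partial E_0$ and $1<r<R_0$, set
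\[
\cA_r(J)=\{\Psi(se^{i\theta}):1\le s\le r,\ \Psi(e^{i\theta})\in J\}\cup\{\psi(se^{i\theta}):1/r\le s\le1,\ \psi(e^{i\theta})\in J\},
\]
omitting the second set when $E_0$ is an arc. We call $E_0$ \emph{quasiconformal} if it is the image of $[-1,1]$ or $\overline\D$ under a quasiconformal map of the plane. This class includes the Dini-smooth arcs and domains of \cite{Pr}, all polygons, and many sets with nonrectifiable boundary. The next theorem is our main result.

\begin{theorem}\label{thm3.3}
Suppose that \eqref{UP} and Assumption 4 hold, that $\kappa_n=n^{O(1)}$, and that $E_0$ is quasiconformal. Then, for every $r\in(1,R_0)$,
\begin{equation}\label{main}
\sup_J\big|(\tau_n-\mu_E)(\cA_r(J))\big|=O_*\left(\frac{\log^2n}{n}\right).
\end{equation}
In particular, the supremum is $O(\log^2n/n)$ in expectation and almost surely. If $E$ is a finite union of real intervals, the same holds for the strips $\{\Re z\in J\}$, uniformly over all intervals $J$.
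\end{theorem}

The standard bases have polynomially bounded condition numbers.

\begin{corollary}\label{cor3.4}
Let $E$ be a finite union of disjoint quasiconformal arcs and closed domains, and let Assumption 4 hold. Then $\kappa_n=n^{O(1)}$, and \eqref{main} is valid for every component $E_0$, in each of the following cases.\\
\textup{(i)} The $B_k$ are orthonormal with respect to a finite positive measure $\nu$ on $E$, and there is $T>0$ such that $\nu(D(\xi,s))\ge s^T$ for all $\xi\in\partial E$ and all small $s$.\\
\textup{(ii)} $E$ is connected and the $B_k$ are its Faber polynomials.
\end{corollary}

Part (i) includes arclength and area measures with weights bounded below. Thus the rate improves for every basis in Corollaries 3.2, 3.5 and 3.8 of \cite{Pr}. We also drop the lower bounds on $\E[\log|A_{n,n}|]$ and $\inf_z\E[\log|A_{0,n}+z|]$ used there.

On the other hand, the estimates of \cite{Pr} do not require spread coefficients, and its Theorems 3.3 and 3.6 allow other bases and restrict only one component of $E$. We do not claim \eqref{main} in that generality. Some randomness is indispensable, because the order $\sqrt{\log n/n}$ is optimal for deterministic coefficients, see \cite{ET} and \cite[Section 3]{Pr}. The shape of the test set matters as well: the number of zeros of a real Gaussian Kac polynomial in $\overline\D$ fluctuates on the scale $\sqrt n$, see Kawada \cite{Ka}.

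Neither of our two rates can be lowered, even on the disk.

\begin{theorem}\label{thm3.5}
Let $E=\overline\D$ and $\psi(w)=w$, and let the coefficients be i.i.d.\ standard complex Gaussian.\\
\textup{(i)} There is an integrable weight $W$ on $\T$, bounded below by a positive constant, whose orthonormal polynomials $B_k$ have the following property. For every $r>1$ there are $c>0$ and nonrandom arcs $J_n\subset\T$ such that
\[
\E\big[(\tau_n-\mu_E)(\cA_r(J_n))\big]\ge c\,\frac{\log^2n}{n}\quad\text{for all large }n.
\]
\textup{(ii)} For the Bergman polynomials $B_k=\sqrt{(k+1)/\pi}\,z^k$, there are $c>0$ and a smooth compactly supported $\varphi$ such that $\big|\E\int\varphi\,d(\tau_n-\mu_E)\big|\ge c\log n/n$ for all large $n$.
\end{theorem}

The ensemble in (i) belongs to the class of \cite[Corollary 3.8(i)]{Pr}. For an individual basis, such as the monomials, the best power of the logarithm may be smaller, and we do not determine it.

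\section{Proofs}

\subsection{Proofs for Section 2}

We use the following compactness principle \cite[Theorem 4.1.9]{H2}, as is customary in this subject (cf.\ \cite{BD}). Let $v_n$ be subharmonic in $\C$ and locally uniformly bounded above. Then either $v_n\to-\infty$ locally uniformly, or a subsequence converges in $L^1_{\rm loc}$ to a subharmonic function $v$. Along such a subsequence, $\limsup\max_Kv_n\le\max_Kv$ for every compact $K$. The idea of replacing the leading coefficient by a nearly leading one is due to Dauvergne \cite{Da}.

\begin{proof}[Proof of Theorem \ref{thm2.1}]
Fix $w\in\C$. Since $\deg B_j=j$, we have
\[
P_n^{(k)}(w)/k!=b_{k,k}(A_{k,n}-Y_k),
\]
where $Y_k$ is a linear function of $A_{k+1,n},\ldots,A_{n,n}$ and $Y_n=0$. The event $\cE_k=\{|A_{k,n}-Y_k|\le e^{-\eps n}\}$ depends only on the coefficients of index at least $k$. Given those of index greater than $k$, its probability is at most $Q_{k,n}(e^{-\eps n})$. We condition successively, starting from the smallest index. This bounds the probabilities of $\bigcap_{(1-\eps)n\le k\le n}\cE_k$ and $\bigcap_{k\le\eps n}\cE_k$ by the $n$-th terms of the series in Assumptions 2 and 3.

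By the Borel--Cantelli lemma, the following holds a.s.\ for all rational $\eps\in(0,1)$ and all $w$ with rational coordinates. For every large $n$, the inequality $|P_n^{(k)}(w)|/k!>|b_{k,k}|e^{-\eps n}$ is true for some $k\ge(1-\eps)n$, and also for some $k\le\eps n$. Fix such an outcome for which the inequality in Assumption 1 holds too, and put $v_n=\frac1n\log|P_n|$.

By \eqref{basis}, $|b_{k,k}|=\cp(E)^{-k}e^{o(n)}$ uniformly for $k\le n$. For both indices $k$ above and any $r>0$, Cauchy's estimate therefore gives
\[
\max_{|z-w|=r}v_n\ge\frac kn\log\frac r{\cp(E)}-\eps-o(1).
\]
Letting $n\to\infty$ and then $\eps\to0$, we obtain
\begin{equation}\label{lower}
\liminf_{n\to\infty}\max_{|z|=r}v_n\ge\log\frac r{\cp(E)},\qquad\liminf_{n\to\infty}\max_{|z-w|=r}v_n\ge0 .
\end{equation}
Only the second inequality uses Assumption 3. In the other direction, Assumption 1 and \eqref{basis} give $\limsup\max_Kv_n\le\max_Kg$ for every closed disk $K$.

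Hence each subsequence of $\{v_n\}$ has a further subsequence converging in $L^1_{\rm loc}$ to a subharmonic $v$. Shrinking $K$ and using upper semicontinuity of $g$, we get $v\le g$. The function $v-g\le0$ is subharmonic in $\Omega$, and its upper limit at infinity is $0$ by the first part of \eqref{lower}. It thus extends subharmonically to infinity and attains its maximum there. So $v=g$ in $\Omega$.

Upper semicontinuity of $v$ now yields $v\ge0$ in $\C$, either from density of $\Omega$ or from the second part of \eqref{lower}. As $g=0$ almost everywhere outside $\Omega$, we conclude that $v=g$ almost everywhere. Therefore $v_n\to g$ in $L^1_{\rm loc}$, and $\tau_n=\Delta v_n/(2\pi)\to\mu_E$ as distributions. Since $\tau_n(\C)\le1=\mu_E(\C)$, the convergence is weak.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor2.2}]
A conditional law given some of the other coordinates is an average of conditional laws given all of them. For large $n$ we have $e^{-\eps n}\le\delta_n$, so each factor in Assumptions 2 and 3 is at most $q_n$. The $n$-th terms are then at most $q_n^{\eps n}\le e^{-\eps n(1-q_n)}\le n^{-2}$.
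\end{proof}

\subsection{Proofs for Section 3}

Until the end of the proof of Theorem \ref{thm3.1}, the letters $C,c$ denote positive constants that depend only on $E$ and $R$ and may change from line to line. We write $d(z)=\dist(z,E)$, and $dA$ for area measure. Let $G(z,x)$ be the Green function of $\overline\C\setminus E$ with pole at $x$, extended by zero to $E$. The first lemma records standard properties of uniformly perfect sets.

\begin{lemma}\label{green}
There is $\alpha>0$ such that $g(z)\le Cd(z)^\alpha$ in $\C$. For every $R_1$ there is $C_1=C_1(E,R_1)\ge1$ such that
\begin{equation}\label{G}
G(z,x)\le C_1\min\{1,\ g(z)/g(x)\}\quad\text{if }x\in\Omega,\ |x|\le R_1,\ |z-x|\ge d(x)/6.
\end{equation}
\end{lemma}

\begin{proof}
Take $\xi\in\partial E$ and $r\le\diam E$. Put $K=E\cap\overline{D(\xi,r)}$ and $\lambda=1+(2/c_0)^2$, and let $M(r)$ be the supremum of $g$ on $\Omega\cap\overline{D(\xi,r)}$. Since $c_0r\le\cp(K)\le r$, we have $g_K\le\log(2/c_0)$ for $|z-\xi|\le r$, and $g_K\ge2\log(2/c_0)$ for $|z-\xi|=\lambda r$. The extended maximum principle gives $g\le M(\lambda r)g_K/(2\log(2/c_0))$ in $\Omega\cap D(\xi,\lambda r)$. Hence $M(r)\le M(\lambda r)/2$, and iteration gives $g\le Cd^\alpha$ in $\Omega$. In particular $E$ is regular, so $g$ and $G(\cdot,x)$ vanish continuously on $E$.

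Next let $\xi\in E$ be nearest to $x$, let $r=\min\{d(x),\diam E\}$, and define $K$ as before. The map $f(z)=d(x)/(z-x)$ sends $E$ into $\overline\D$, and $|f(z)-f(z')|\ge|z-z'|/(4d(x))$ on $K$. Thus $\cp(f(E))\ge c_0r/(4d(x))\ge c'$, where $c'>0$ depends only on $E$ and $R_1$. For $|z-x|\ge d(x)/6$, conformal invariance gives
\[
G(z,x)=g_{f(E)}(f(z))\le\log\frac{1+|f(z)|}{c'}\le\log\frac7{c'}.
\]
On the circle $|z-x|=d(x)/6$ we have $g(z)\ge\frac57g(x)$ by Harnack's inequality. The remaining bound follows from the maximum principle in the part of $\Omega$ outside this circle.
\end{proof}

Let $n$ be large and $\log n\le L\le n$. Put $\eps=L/n$ and $\rho=\rho_\eps$. The function $\rho$ is $1$-Lipschitz. The closure of $D(z,\rho(z))$ meets both $E$ and $\{g\ge\eps\}$, and these sets are at distance at least $c\eps^{1/\alpha}$ by Lemma \ref{green}. Together with the definition of $\rho$, this gives
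\begin{equation}\label{rho}
\rho(z)\ge\max\{\dist(z,\partial E),\,n^{-C}\}\ \text{ in }\C,\qquad\rho(z)\le C\ \text{ for }|z|\le R.
\end{equation}
In each disk $D(z_0,\rho(z_0))$ there is a holomorphic function $H$ with
\begin{equation}\label{H}
0\le ng-\Re H\le L .
\end{equation}
Indeed, either the disk misses $E$ and we take $\Re H=ng$, or $g<\eps$ in the disk and we take $H=0$.

The next lemma is the key step. It prescribes about $L$ Taylor coefficients at a total cost of $e^{CL}$, however small the disk is. Prescribing jets by means of a weight with a logarithmic pole is the classical method of H\"ormander and Bombieri, and the work lies in choosing the weight. We need the following case of \cite[Theorem 4.4.2]{H1}.

\medskip\noindent
{\bf Theorem H.} {\em Let $V\not\equiv-\infty$ be subharmonic in $\C$, and let $\int|f|^2e^{-2V}dA<\infty$. Then the equation $\bar\partial U=f$ has a solution satisfying}
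\[
\int|U|^2e^{-2V}(1+|z|^2)^{-2}\,dA\le\int|f|^2e^{-2V}\,dA .
\]

\begin{lemma}\label{jets}
There is $c_1=c_1(E,R)\in(0,1]$ with the following property. Let $|z_0|\le R$, $\rho_0=\rho(z_0)$ and $\zeta=(z-z_0)/\rho_0$, and let $H$ satisfy \eqref{H}. For all integers $0\le j<m\le c_1L$ there is a polynomial $T_j$ of degree at most $n$ such that
\[
\|T_j\|_E\le e^{CL}\qquad\text{and}\qquad T_je^{-H}=\zeta^j+O(\zeta^m)\quad\text{as }\zeta\to0.
\]
\end{lemma}

\begin{proof}
The closed disk $|\zeta|\le1$ meets $\{g\ge\eps\}$. By the maximum principle, we can choose points $x_1,\ldots,x_m$ with
\[
|x_i-z_0|=(1+i/m)\rho_0,\qquad g(x_i)\ge\eps .
\]
They satisfy $n^{-C}\le d(x_i)\le3\rho_0$ and $|x_i|\le R_1$, where $R_1$ depends only on $E$ and $R$. Let $c_1=1/C_1$, and define
\[
h_i(z)=\log|z-x_i|+G(z,x_i),\qquad V(z)=ng(z)+m\log|z-z_0|-\sum_{i=1}^mh_i(z).
\]
Each $h_i$ is continuous in $\C$ and harmonic in $\Omega$. Comparison with the Green function of $D(x_i,d(x_i))$ shows that
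\begin{equation}\label{hi}
h_i(z)\ge\log\max\{|z-x_i|,\ d(x_i)\}.
\end{equation}

We first check that $V$ is subharmonic in $\C$. This is clear in $\Omega$. In a neighborhood of $E$, \eqref{G} gives $\sum_iG(\cdot,x_i)\le C_1mg/\eps\le ng$. There the function $ng-\sum_iG(\cdot,x_i)$ is continuous, nonnegative, zero on $E$ and harmonic off $E$. It is therefore subharmonic, and so is $V$.

We next claim that
\begin{equation}\label{V}
V\le ng+CL\ \text{ in }\C,\qquad V\ge ng-CL\ \text{ for }1/4\le|\zeta|\le1/2 .
\end{equation}
If $|\zeta|\ge4$, then $|z-x_i|\ge|z-z_0|/2$, so that $V\le ng+m\log2$. If $|\zeta|<4$, choose the index $l$ for which $1+l/m$ is nearest to $|\zeta|$. Then $|z-x_i|\ge\rho_0|i-l|/(2m)$, and
\[
\prod_{i\ne l}\frac{|z-x_i|}{\rho_0}\ge\frac{(l-1)!\,(m-l)!}{(2m)^{m-1}}\ge\frac{(m-1)!}{(4m)^{m-1}}\ge(4e)^{-m}.
\]
Now \eqref{hi} gives $V-ng\le m\log(16e)+\log(\rho_0/d(x_l))\le CL$. For $1/4\le|\zeta|\le1/2$ we have $d(x_i)/6\le\rho_0/2\le|z-x_i|\le3\rho_0$. Hence $V-ng\ge-m(\log12+C_1)$ by \eqref{G}, and \eqref{V} is proved.

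Let $\chi$ be a smooth cutoff that equals $1$ for $|\zeta|\le1/4$, is supported in $|\zeta|<1/2$, and satisfies $0\le\chi\le1$ and $|\nabla\chi|\le C/\rho_0$. Put $F=\chi\zeta^je^H$. By \eqref{H} and \eqref{V}, we have $|F|\le e^{ng}$ and $\int|\bar\partial F|^2e^{-2V}dA\le e^{CL}$. Let $U$ be given by Theorem H for $f=\bar\partial F$. Then $T_j=F-U$ is entire. Near $z_0$, the function $U$ is holomorphic and $|U|^2|z-z_0|^{-2m}$ is integrable. Thus $U=O(\zeta^m)$, which gives the required expansion.

The upper bound in \eqref{V} yields
\[
\int|T_j|^2e^{-2ng}(1+|z|^2)^{-2}\,dA\le e^{CL}.
\]
Since $g(z)=\log|z|+O(1)$ at infinity, Parseval's formula on large circles shows that $T_j$ is a polynomial of degree at most $n$. For $\xi\in E$ we have $ng\le C$ in $D(\xi,n^{-1/\alpha})$. The mean value inequality in this disk gives $|T_j(\xi)|^2\le Cn^{2/\alpha}e^{CL}$, which suffices because $L\ge\log n$.
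\end{proof}

The probabilistic input is a quantitative form of Odlyzko's observation \cite{Od} that a vector of random signs lies in a subspace of codimension $m$ with probability at most $2^{-m}$. We combine it with the familiar choice of a minor of maximal volume.

\begin{lemma}\label{ball}
Let $A\in\C^{n+1}$ be $(\delta,q)$-spread. Suppose that an $m\times(n+1)$ matrix $\Lambda$ has a right inverse $X$ whose entries have modulus at most $\beta$. Then
\[
\P\left(\|\Lambda A\|_\infty\le\frac{\delta}{m(n+1)\beta}\right)\le q^m .
\]
\end{lemma}

\begin{proof}
Choose a set $I$ of $m$ columns maximizing $|\det\Lambda_I|$. By Cramer's rule, the entries of $Z=\Lambda_I^{-1}\Lambda$ have modulus at most $1$. Hence those of $\Lambda_I^{-1}=ZX$ have modulus at most $(n+1)\beta$, and the event in question implies $\|ZA\|_\infty\le\delta$. The coordinates of $ZA$ have the form $A_i-Y_i$, $i\in I$, where the $Y_i$ depend only on the coordinates outside $I$. Given all coordinates except $A_i$, the event $|A_i-Y_i|\le\delta$ has probability at most $q$, while the corresponding events for the other indices in $I$ are determined. We remove these events one at a time to obtain the bound $q^m$.
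\end{proof}

\begin{proof}[Proof of Theorem \ref{thm3.1}]
Choose a maximal family of points $z_i\in\overline{D(0,R)}$ for which the disks $\frac1{20}D_i$ are disjoint. Here $\rho_i=\rho(z_i)$ and $sD_i=D(z_i,s\rho_i)$. By \eqref{rho}, there are at most $n^C$ such points, and $\sum\rho_i^2\le C$. By maximality, every $z\in\overline{D(0,R)}$ satisfies $|z-z_i|<(\rho(z)+\rho_i)/20$ for some $i$. Since $\rho$ is $1$-Lipschitz, this implies $|z-z_i|<2\rho_i/19$. So the disks $\frac18D_i$ cover $\overline{D(0,R)}$.

If $D(z,\rho(z)/2)$ meets $\frac12D_i$, then $1/3\le\rho_i/\rho(z)\le3$. By comparison of areas, the number of such $i$ is bounded by an absolute constant for each $z$. We refer to these two facts as bounded overlap.

Let $m=\lfloor c_1L\rfloor$, so that $m\ge c_1L/2\ge1$ for large $n$. Fix $i$, let $H_i$ satisfy \eqref{H} in $D_i$, and regard $f=P_ne^{-H_i}$ as a function of $\zeta=(z-z_i)/\rho_i\in\D$. Let $\Lambda$ map the coefficient vector of $P_n$ to the first $m$ Taylor coefficients of $f$. Expanding the polynomials $T_j$ of Lemma \ref{jets} in the basis $\{B_k\}$, we obtain a right inverse of $\Lambda$ with entries bounded by $\kappa_ne^{CL}$. Recall that $n\kappa_n/\delta\le e^L$. By Lemma \ref{ball}, with probability at least $1-q^m$, one of these $m$ Taylor coefficients has modulus at least $e^{-CL}$.

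Assume from now on that this happens for every $i$, and that $\max_k|A_{k,n}|\le e^L$. The excluded event has probability at most that stated in the theorem.

We have $\|P_n\|_E\le e^{2L}$. The Bernstein--Walsh inequality $|P_n|\le\|P_n\|_Ee^{ng}$ and \eqref{H} give $|f|\le e^{3L}$ in $\D$. By Cauchy's estimate, $|f(\zeta_1)|\ge8^{-m}e^{-CL}$ at some point with $|\zeta_1|=1/8$. The nonnegative superharmonic function $3L-\log|f|$ therefore has mean at most $CL$ over $D(\zeta_1,3/4)\supset D(0,1/2)$. Together with \eqref{H}, this gives
\begin{equation}\label{local}
\int_{\frac12D_i}\Big(\big|\log|P_n|-\Re H_i\big|+|ng-\Re H_i|\Big)\,dA\le CL\rho_i^2 .
\end{equation}
The two functions under the absolute values have Laplacians $2\pi n\tau_n$ and $2\pi n\mu_E$ in $D_i$. We test them against a cutoff that equals $1$ on $\frac14D_i$, is supported in $\frac12D_i$, and has Laplacian $O(\rho_i^{-2})$. With $u=\log|P_n|-ng$, we conclude from \eqref{local} that
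\begin{equation}\label{local2}
n(\tau_n+\mu_E)(\tfrac14D_i)\le CL,\qquad\int_{\frac12D_i}|u|\,dA\le CL\rho_i^2 .
\end{equation}
Summation over $i$ gives $\int_{D(0,R)}|u|\,dA\le CL$. Hence \eqref{smooth} follows from the identity
\begin{equation}\label{PL}
n\int\varphi\,d(\tau_n-\mu_E)=\frac1{2\pi}\int u\,\Delta\varphi\,dA .
\end{equation}

To prove \eqref{sets}, suppose first that $S\subset D(0,R)$. Let $I$ be the set of $i$ for which $\frac18D_i$ meets $\partial S$. Bounded overlap gives $|I|\le C\cN_\eps(\partial S)$. Take rescaled copies $\chi_i$ of a fixed smooth cutoff with values in $[0,1]$, equal to $1$ on $\frac18D_i$ and supported in $\frac14D_i$, and set
\[
\varphi=\mathbf 1_S\prod_{i\in I}(1-\chi_i).
\]
This function vanishes near $\partial S$, so it is smooth. Both $\varphi-\mathbf 1_S$ and $\Delta\varphi$ vanish outside $\bigcup_{i\in I}\frac14D_i$. By bounded overlap, $|\Delta\varphi|\le C\rho_i^{-2}$ on $\frac14D_i$. Thus \eqref{local2} and \eqref{PL} give
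\[
n|(\tau_n-\mu_E)(S)|\le CL|I|\le CL\,\cN_\eps(\partial S).
\]
Since $\cN_\eps(\partial D(0,R))\le C$ and $\tau_n(\C)\le1$, the choice $S=D(0,R)$ shows that $\tau_n(\C\setminus D(0,R))\le CL/n$. For a general $S$, it remains to apply the displayed estimate to $S\cap D(0,R)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor3.2}]
Apply Theorem \ref{thm3.1} with a large fixed $R$, $\delta=n^{-p}$ and $L=M\log n$. This choice is admissible if $M$ is a large constant and $n$ is large. By Markov's inequality, the exceptional probability is at most
\[
(n+1)n^{p-Mt}+n^{C-cM\log(1/q)},
\]
which is below $n^{-\gamma}$ for a suitable $M$. The first claim is now \eqref{smooth}. For the second, note that $\mu_E(S)=0$, and that the covering number in \eqref{sets} is bounded by virtue of \eqref{rho}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm3.3}]
Take $L=M\log n$ as in the previous proof, and $R$ so large that $D(0,R)$ contains $E$ and all the sectors. By \eqref{sets}, it suffices to show that $\cN_\eps(\partial\cA_r(J))=O(\log n)$ uniformly in $J$. Constants may now depend on $r$ and $\psi$ too.

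The maps $\Psi$ and $\psi$ are H\"older continuous up to $\T$. Indeed, let $E_0=f([-1,1])$ with $f$ quasiconformal. Then $\Psi$ is the composition of $f$, the Joukowski map, and a quasiconformal map that extends across $\T$ by reflection. All three are locally H\"older continuous. If $E_0=f(\overline\D)$, the same argument without the Joukowski map applies to both $\Psi$ and $\psi$.

The boundary of $\cA_r(J)$ lies in the union of the curves $\Psi(r\T)$ and $\psi(r^{-1}\T)$ and the images of at most four radial segments, which end at the endpoints of $J$. The first two curves are at a fixed positive distance from $\partial E$, so they need $O(1)$ disks.

Consider a side $\Psi(se^{i\theta})$, $1\le s\le r$. By H\"older continuity and \eqref{rho}, there is a constant $b$ such that the part with $s\le1+n^{-b}$ lies in a single disk $D(z,\rho(z)/2)$. Koebe's one-quarter theorem gives
\[
(|w|-1)|\Psi'(w)|\le C\dist(\Psi(w),\partial E)\le C\rho(\Psi(w)),\qquad1<|w|\le r .
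\]
So the integral of $|dz|/\rho(z)$ over the remaining part is $O(\log n)$. A path from $z$ to the boundary of $D(z,\rho(z)/2)$ contributes at least $1/3$ to such an integral. Hence $O(\log n)$ successive disks cover the side. The sides $\psi(se^{i\theta})$ are treated in the same way, and \eqref{main} follows.

If $E$ lies on the real line, then $\rho(x+iy)\ge\max\{|y|,n^{-C}\}$. The integral of $|dz|/\rho$ over any vertical chord of $D(0,R)$ is again $O(\log n)$, which settles the case of strips.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor3.4}]
Only the bound on $\kappa_n$ needs proof. Let $P=\sum_{k=0}^na_kB_k$. It is enough to show that $|a_k|\le C\|P\|_E$ and $\max_{k\le n}\|B_k\|_E=n^{O(1)}$.

(i) Orthonormality gives $|a_k|\le\nu(E)^{1/2}\|P\|_E$. By Lemma \ref{green}, the Bernstein--Walsh inequality and Cauchy's estimate, $|B_k'|\le Cn^{1/\alpha}\|B_k\|_E$ within distance $n^{-1/\alpha}$ of $E$. Thus $|B_k|\ge\|B_k\|_E/2$ in a disk of radius $cn^{-1/\alpha}$ centered on $\partial E$. Integrating $|B_k|^2$ over this disk against $\nu$, we get $\|B_k\|_E=O(n^{T/(2\alpha)})$.

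(ii) Faber polynomials satisfy $B_k(\Psi(w))=w^k+O(1/w)$ at infinity. Hence $a_k$ is the $k$-th Laurent coefficient of $P\circ\Psi$, and $|a_k|\le\|P\|_E$. The bound $\|B_k\|_E=O(\sqrt k)$, valid for every continuum, is due to K\"ovari and Pommerenke \cite{KP}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm3.5}]
Put $K_n(z)=\sum_{k=0}^n|B_k(z)|^2$. Since $P_n(z)/\sqrt{K_n(z)}$ is a standard complex Gaussian variable, \eqref{PL} and Fubini's theorem give
\begin{equation}\label{EK}
n\,\E\int\varphi\,d(\tau_n-\mu_E)=\frac1{2\pi}\int u_n\Delta\varphi\,dA,\qquad u_n=\tfrac12\log K_n-n\log^+|z| .
\end{equation}

(i) For $z\in\overline\D\setminus\{1\}$, write $\ell=\log(1-z)=x+iy$ with $|y|\le\pi/2$. Define
\[
F=\exp\left(\frac\ell4+\frac{i\ell^2}{8\pi}\right),\qquad\text{so that}\qquad|F|=|1-z|^{\frac14-\frac y{4\pi}},\quad\arg F=\frac y4+\frac{x^2-y^2}{8\pi}.
\]
The exponent lies in $[1/8,3/8]$. Hence $F$ is bounded, $1/F$ belongs to the Hardy space $H^2$, and $W=|F|^{-2}$ is integrable and bounded below on $\T$. Moreover, $|F'|\le C|1-z|^{-8/9}$, so $F$ is H\"older continuous of order $1/9$ in $\overline\D$. Let $B_k$ be orthonormal with respect to $W\,d\theta/(2\pi)$. Then
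\[
K_n(z)=\max_{\deg P\le n}\frac{|P(z)|^2}{\|P/F\|_{H^2}^2}.
\]
It follows that $c\le K_n\le Cn$ in $\overline\D$. The isometry $P\mapsto z^n\overline{P(1/\bar z)}$ shows that $u_n(z)=u_n(1/\bar z)$.

Let $\eta=n^{-1/27}$ and $|z|\le e^{-\eta}$. The reproducing kernel $k_z(w)=(1-\bar zw)^{-1}$ of $H^2$ gives $K_n(z)\le|F(z)|^2\|k_z\|^2$, where $\|k_z\|^2=(1-|z|^2)^{-1}\ge1$. The function $Fk_z$ has H\"older norm $O(\eta^{-2})$ of order $1/9$. Its Fej\'er mean $P$ of degree $n$ therefore approximates it uniformly within $O(n^{-1/9}\eta^{-2})=O(\eta)$. Thus $\|P/F-k_z\|_{H^2}\le C\eta$, and
\[
\frac{\sqrt{K_n(z)}}{|F(z)|}\ge\frac{\|k_z\|^2-C\eta\|k_z\|}{\|k_z\|+C\eta}\ge(1-2C\eta)\|k_z\| .
\]
In the coordinates $z=e^{s+i\theta}$, we can consequently write
\begin{equation}\label{split}
u_n=\log|F(e^{-|s|+i\theta})|-\tfrac12\log(1-e^{-2|s|})+e_n(s,\theta).
\end{equation}
Here $e_n=O(\eta)$ for $|s|\ge\eta$, and $e_n=O(\log n+\log(1/|s|))$ for $|s|<\eta$. So $\int_{|s|\le\log r}|e_n|\,ds=O(\eta\log n)$ uniformly in $\theta$.

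Take $\varphi=\chi(s)\omega(\theta)$, where $\chi$ is a fixed smooth cutoff supported in $|s|<\log r$ and equal to $1$ near $0$. The smooth $2\pi$-periodic function $\omega$ increases from $0$ to $1$ on $[\eta,2\eta]$, equals $1$ on $[2\eta,1]$, decreases to $0$ on $[1,2]$, and vanishes on the rest of $[0,2\pi]$. We choose it with $\int|\omega''|\,d\theta=O(1/\eta)$.

Insert \eqref{split} and $\Delta\varphi\,dA=(\chi''\omega+\chi\omega'')\,ds\,d\theta$ into \eqref{EK}. The term $e_n$ contributes $O(\log n)$. The second term contributes $O(1)$, because $\int\omega''\,d\theta=0$. The first term is harmonic for $s\ne0$. By the Cauchy--Riemann equations, its $s$-derivative jumps by $-2\,\partial_\theta\arg F(e^{i\theta})$ across $s=0$ on the support of $\omega$. After integration by parts, we obtain
\[
n\,\E\int\varphi\,d(\tau_n-\mu_E)=\frac1\pi\int\omega'(\theta)\arg F(e^{i\theta})\,d\theta+O(\log n)=\frac{\log^2\eta}{8\pi^2}+O(\log n).
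\]
By Corollaries \ref{cor3.2} and \ref{cor3.4}, replacing $\chi$ with the indicator of $|s|\le\log r$ changes the left side by $O(\log n)$. After this replacement it equals
\[
n\int_0^1\E\big[(\tau_n-\mu_E)\big(\cA_r(\{e^{i\theta}:\omega(\theta)\ge\lambda\})\big)\big]\,d\lambda .
\]
Each set $\{\omega\ge\lambda\}$ with $0<\lambda<1$ is an arc, and $\log^2\eta=(\log n)^2/27^2$. Hence one of these arcs can serve as $J_n$.

(ii) For $|z|<1$ we have $1\le\pi K_n\le(1-|z|^2)^{-2}$. For $|z|>1$ we have
\[
1\le\frac{\pi K_n(z)}{(n+1)|z|^{2n}}\le\frac1{1-|z|^{-2}}.
\]
Thus $u_n-\frac12(\log n)\mathbf 1_{\{|z|>1\}}$ is bounded in $L^1_{\rm loc}$. Choose $\varphi$ equal to $|z|^2/2$ near $\overline\D$. Then $\int_{|z|>1}\Delta\varphi\,dA=-2\pi$, and the right side of \eqref{EK} is $-\frac12\log n+O(1)$.
\end{proof}

\end{document}
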